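\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}

\title{Private Shortest Path Distances\\ with Sub-Polynomial Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the release of all-pairs distances under differential privacy, when an undirected $n$-vertex graph is public and its nonnegative edge weights are private. We prove the following.
\begin{itemize}
\item For every constant $\gamma>0$, a polynomial-time $\eps$-differentially private algorithm releases all distances with multiplicative error $1+\gamma$ and additive error $2^{O(\sqrt{\log n\log\log n})}/\eps$.
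\item The additive error remains $n^{o(1)}/\eps$ whenever $\gamma=n^{-o(1)}$. For small constant $\eps$, no private algorithm achieves this for a larger range of $\gamma$.
\end{itemize}
The previous bounds were polynomial for every constant multiplicative error. With a factor $k$, Chen et al.\ [SODA 2023] obtained additive error $\widetilde O(n^{1/2+O(1/k)}/\eps)$ under pure privacy and $\widetilde O(n^{1/3+O(1/k)}/\eps)$ under approximate privacy.

Our approach adapts the two ingredients that Dory and Parter [PODC 2020] used in the Congested Clique: a near-additive emulator built from sparse and dense balls, and a distance-bounded nearest-neighbour search by repeated squaring. We use them to bound the number of released values that depend on any single edge.
\end{abstract}

\section{Introduction}

The map of a road network is public, but the travel times on its roads are derived from data about individual drivers. Sealfon \cite{Sealfon} formalized the task of publishing distances in such a network. A graph $G=(V,E)$ is known to everyone, a weight function $w:E\to\mathbb R_{\ge0}$ is private, and two weight functions are neighbours if their $\ell_1$ distance is at most $1$. The goal is to release estimates of all pairwise distances with differential privacy (DP) \cite{DMNS}. Work on this problem has considered two kinds of error.

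\paragraph{Purely Additive Error.}
Sealfon showed that adding noise to every edge gives error $\widetilde O(n/\eps)$, and that poly-logarithmic error is possible on trees. Chen, Ghazi, Kumar, Manurangsi, Narayanan, Nelson and Xu \cite{Chen} improved the general bound to $\widetilde O(n^{2/3}/\eps)$ under $\eps$-DP and to $\widetilde O(\sqrt n/\eps)$ under $(\eps,\delta)$-DP. The second bound was also obtained by Fan, Li and Li \cite{FLL}, and better bounds are known for graphs with small separators \cite{Dinitz}. In general graphs a polynomial error is unavoidable. Chen et al.\ proved a lower bound of $\Omega(n^{1/6})$, which Bodwin et al.\ \cite{Bodwin} raised to $\widetilde\Omega(n^{1/4})$.

\paragraph{Multiplicative and Additive Error.}
The hard instances for these lower bounds have distances much larger than the error, so they leave room for algorithms that also have a multiplicative error. Chen et al.\ \cite{Chen} studied this relaxation. For a multiplicative factor $k$, they obtained additive error $\widetilde O(n^{1/2+O(1/k)}/\eps)$ under $\eps$-DP and $\widetilde O(n^{1/3+O(1/k)}/\eps)$ under $(\eps,\delta)$-DP. To the best of our knowledge, these are the strongest bounds of this kind for general graphs. They stay polynomial however large $k$ is. In particular, they cannot tell a pair at distance $0$ from a pair at distance $n^{0.3}$.

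\begin{question}\label{q1}
Can all distances be released privately with constant multiplicative error and sub-polynomial additive error?
\end{question}

If they can, one would like to know where the transition to the polynomial lower bounds takes place.

\begin{question}\label{q2}
For which $\gamma=\gamma(n)$ does a multiplicative error of $1+\gamma$ allow a sub-polynomial additive error?
\end{question}

We give a positive answer to Question~\ref{q1} and determine the range in Question~\ref{q2}.

\subsection{Our Contributions}

\paragraph{Near-additive private distances.}
Our main algorithm satisfies pure differential privacy and needs no bound on the weights. It outputs a weighted graph, whose distances are the estimates. We write $d$ for the true distances.

\begin{theorem}[Near-Additive Private Distances]\label{thm:main}
For every $\eps>0$ and $\gamma\in[1/n,1]$, there is a polynomial-time $\eps$-DP algorithm that outputs a weighted graph $H$ on $V$ such that, with probability at least $1-1/n$, all $u,v\in V$ satisfy
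\[
d(u,v)\le d_H(u,v)\le(1+\gamma)\,d(u,v)+\beta,
\qquad\text{where}\quad
\beta=\frac1\eps\cdot 2^{O\left(\sqrt{\log n\cdot\log\frac{\log n}{\gamma}}\right)}.
\]
\end{theorem}

For constant $\gamma$ we have $\beta=2^{O(\sqrt{\log n\log\log n})}/\eps$. Compared with the multiplicative result of \cite{Chen}, the factor drops from a large constant to $1+\gamma$, and the additive error drops from polynomial to sub-polynomial.

\paragraph{The range of $\gamma$.}
Theorem~\ref{thm:main} gives $\beta=n^{o(1)}/\eps$ as long as $\log(1/\gamma)=o(\log n)$. For the converse we use the lower bound method of \cite{Chen,Bodwin}, keeping track of how large the distances in the hard instance are.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is a constant $c>0$ such that the following holds for $n\ge1/c$ and $0<\gamma\le c$. Suppose that a $(\frac1{20},\frac1{25})$-DP algorithm, on every $n$-vertex input and with probability at least $\frac{19}{20}$, estimates every distance $d(u,v)$ to within $\gamma\, d(u,v)+\beta$. Then $\beta\ge c\cdot\min\{\gamma^{-1/9},n^{1/6}\}$.
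\end{theorem}

The two theorems together answer Question~\ref{q2}, for both pure and approximate privacy.

\begin{corollary}\label{cor:threshold}
Fix $0<\eps\le\frac1{20}$ and $0\le\delta\le\frac1{25}$, and let $\gamma=\gamma(n)\in(0,1]$. All distances can be released under $(\eps,\delta)$-DP with multiplicative error $1+\gamma$ and additive error $n^{o(1)}$ if and only if $\gamma=n^{-o(1)}$.
\end{corollary}

We also obtain a single release whose error is sublinear in the distance being estimated (Theorem~\ref{thm:sublinear}). We do not determine the optimal $n^{o(1)}$ term; see Section~\ref{sec:discussion}.

\subsection{Our Techniques}

Noise on a heavy edge is absorbed by the multiplicative error, so the difficulty lies in paths with many very light edges. Earlier algorithms shorten such paths by releasing noisy distances between sampled hubs. Each of these distances may depend on every edge. The noise therefore grows with the number of released values, and balancing it against the number of hops gives a polynomial error.

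We only release distances that are measured \emph{inside a publicly known subgraph}. The required noise then depends on the largest number of such subgraphs that contain one edge, which we call the \emph{load}. Our algorithm may release more than $n$ values, but its load is $n^{o(1)}$.

\subsubsection*{Bounding the load via near-additive emulators}

A piece of a path that has weight $r$ can afford an additive error of about $\gamma r$. It is thus enough to know the distances between cluster \emph{centers} that are within distance $r$ of each other, where the clusters have radius about $\gamma r$. As in the emulator of Dory and Parter \cite{DP}, we treat a center according to the number of other centers around it. A center that sees at most $\Delta=\lceil n^{1/k}\rceil$ centers measures its distances to them, and such measurements create a load of $\Delta^{O(1)}$. A center that sees more is \emph{dense}, and is merged into a larger cluster for the next phase. After $k$ phases no centers remain.

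\subsubsection*{Exploring a private ball}

The balls in this construction depend on $w$. We know neither which centers are dense nor which subgraph to measure in. The noisy edge weights do not tell us, since a ball of radius $0$ may contain a path with $n-1$ edges.

We find the balls by repeated squaring with short lists, following the $(k,d)$-nearest procedure of \cite{DP,CDKL}. Each center keeps a public list of centers known to be close to it. Two centers that appear on a common list measure their distance inside the subgraph covered by that list. Two features make this work under privacy.
\begin{itemize}
\item Every iteration measures a true distance afresh, and does not add up earlier estimates. The number of hops covered doubles while the error stays the same.
\item A center stops as soon as its list has more than $\Delta$ entries. Since the lists are public, the load is bounded in every execution, and a long list is itself evidence that the center is dense.
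\end{itemize}

\paragraph{Comparison to existing constructions.}
The hierarchy of sparse and dense clusters goes back to Elkin and Peleg \cite{EP} and Thorup and Zwick \cite{TZ}, and was studied for weighted graphs by Elkin, Gitlitz and Neiman \cite{EGN}. Our induction for the stretch follows this line of work, in the form given in \cite{DP}. Near-additive emulators have also been combined with bounded-distance computations in the MPC model \cite{DM} and in dynamic graphs \cite{BFN}. In those works the gain is sparsity or speed. In private algorithms, decompositions of small load were used for trees \cite{Sealfon} and for graphs with small separators \cite{Dinitz}, where they are read off the public topology. The new step here is to discover such a decomposition from the noisy answers themselves, in an arbitrary graph.

\section{Preliminaries}

\paragraph{Notation.}
The graph $G=(V,E)$ is undirected and has $n\ge4$ vertices. We assume that it is connected, as its components are public. Paths are simple and may consist of a single vertex. The weight of a path $Q$ is $w(Q)$, and $Q[x,y]$ is its subpath from $x$ to $y$. We write $d(u,v)$ for the distance in $G$ under $w$. The symbol $\log$ denotes the base-$2$ logarithm. Ties are broken by vertex identifiers.

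\paragraph{Model.}
An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if, for every $G$, all $w,w'$ with $\|w-w'\|_1\le1$, and every event $\mathcal O$,
\[
\Pr[\mathcal A(G,w)\in\mathcal O]\le e^{\eps}\Pr[\mathcal A(G,w')\in\mathcal O]+\delta .
\]
It is \emph{$\eps$-DP} if this holds with $\delta=0$. As usual, we allow arithmetic on real numbers and sampling from the Laplace distribution $\mathrm{Lap}(b)$, whose density is $\frac1{2b}e^{-|z|/b}$.

\paragraph{Measurements.}
A \emph{measurement} is a triple $M=(F,X,Y)$, where $F\subseteq E$, the sets $X,Y\subseteq V$ are disjoint, and some path with all its edges in $F$ joins $X$ to $Y$. Whether a triple is a measurement does not depend on $w$. Its \emph{value} $\val_w(M)$ is the least weight of such a path. Clearly,
\begin{equation}\label{eq:sens}
|\val_w(M)-\val_{w'}(M)|\le\sum_{e\in F}|w(e)-w'(e)|.
\end{equation}
The \emph{load} of an edge $e$ in an execution is the number of performed measurements $(F,X,Y)$ with $e\in F$. Given an integer $\Lambda\ge1$, put
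\[
b=\Lambda/\eps,\qquad \nu=b\ln(n^4\Lambda).
\]
The \emph{answer} to $M$ is $\max\{0,\val_w(M)+Z+\nu\}$, for a fresh sample $Z\sim\mathrm{Lap}(b)$. An execution is \emph{accurate} if every answer lies in $[\val_w(M),\val_w(M)+2\nu]$.

The next lemma is the Laplace mechanism of \cite{DMNS}, with the privacy loss accounted for edge by edge.

\begin{lemma}\label{lem:laplace}
Suppose that an algorithm accesses $w$ only through answers to measurements, and is otherwise deterministic. Suppose also that for every possible sequence of answers, every edge has load at most $\Lambda$. Then the algorithm is $\eps$-DP, and its execution is accurate with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Every measurement contains an edge, so there are at most $T=n^2\Lambda$ measurements. Pad each execution to exactly $T$ with dummy measurements that contain no edge and have value $0$. Let $y_t=\val_w(M_t)+Z_t$. The vector $y=(y_1,\dots,y_T)$ determines the output, and $y_1,\dots,y_{t-1}$ determine $M_t$. Hence the density of $y$ under $w$ is
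\[
\prod_{t=1}^T\frac1{2b}\exp\bigl(-|y_t-\val_w(M_t)|/b\bigr).
\]
For a fixed $y$, the measurements $M_t$ are the same under $w$ and $w'$. By \eqref{eq:sens}, the ratio of the two densities at $y$ is at most
\[
\exp\Bigl(\frac1b\sum_t|\val_w(M_t)-\val_{w'}(M_t)|\Bigr)\le\exp\bigl(\Lambda\|w-w'\|_1/b\bigr)\le e^{\eps}.
\]
Finally, $\Pr[|Z_t|>\nu]=1/(n^4\Lambda)$, and a union bound over $t$ gives the accuracy.
\end{proof}

\section{Private $(1+\gamma,\beta)$-Emulators}

\subsection{Warm-up: graphs with small balls}

This subsection only serves as motivation. Let $r=4\nu/\gamma$, and suppose that every ball of radius $2r$ contains at most $\Delta$ vertices. Measure every edge, and \emph{link} its endpoints if the answer is at most $r+2\nu$. Every vertex is also linked to itself. Then repeat the following $\lceil\log n\rceil$ times. For each vertex $z$, take the subgraph induced by the vertices linked to $z$, and measure all pairwise distances in it. Link each pair whose answer is at most $r+2\nu$.

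In an accurate execution, linked vertices are at distance at most $2r$. Each vertex thus has at most $\Delta$ links, and the load is $\Delta^{O(1)}\log n$. After $j$ iterations, the ends of every path with weight at most $r$ and at most $2^j$ edges are linked, because all vertices of the path were linked to its middle vertex one iteration earlier. In the end we know all distances up to $r$ with error $2\nu$. A longer path splits into pieces of weight at most $r$, separated by single edges, such that a piece together with the next edge has weight more than $r$. We lose $4\nu=\gamma r$ per piece, which gives stretch $(1+\gamma,4\nu)$.

In a general graph some vertices collect more than $\Delta$ links. We stop these vertices, cluster them, and run the same process on the clusters with a larger radius.

\subsection{Algorithm for private emulators}\label{sec:alg}

Fix $\gamma\in(0,1]$ and an integer $1\le k\le\log n$. Set
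\[
\Delta=\lceil n^{1/k}\rceil,\qquad J=\lceil\log n\rceil,\qquad \Lambda=1+kJ\Delta^4,\qquad q=14k/\gamma .
\]
The choice of $\Lambda$ determines $\nu$. Phase $i$ has a cluster radius $\rho_i$ and an exploration radius $r_i$, given by
\[
\rho_0=\nu,\qquad r_i=q\rho_i,\qquad \rho_{i+1}=13r_i .
\]
We will often use that $\nu\le\rho_i$ and $14\rho_i\le r_i$.

The algorithm builds a weighted multigraph $H$ on $V$, to which edges are only added. It starts by measuring $(\{e\},\{u\},\{v\})$ for every edge $e=\{u,v\}\in E$, and adding $\{u,v\}$ to $H$ with the answer as its weight. It sets $A_0=V$, runs phases $i=0,\dots,k-1$, and outputs $H$. The members of $A_i$ are the \emph{centers} of phase $i$.

\paragraph{Cells and territories.}
Let $d_i$ be the distance function of $H$ at the start of phase $i$, and let $d_k$ be that of the output. For $0\le i\le k$, a vertex $x$ is \emph{$i$-clustered} if $d_i(x,A_i)\le\rho_i$. In this case $c_i(x)$ denotes its nearest center under $d_i$. In phase $i$, the \emph{cell} and the \emph{territory} of a center $c$ are
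\[
C(c)=\{x: x\text{ is $i$-clustered and }c_i(x)=c\},\qquad U(c)=\{v: d_i(c,v)\le3r_i\}.
\]
The cells are disjoint, and $C(c)\subseteq U(c)$. Both sets are computed from earlier answers, and do not change during the phase.

\paragraph{A phase.}
Links form a symmetric relation on $A_i$ that only grows during the phase. We write $N(c)$ for the set of centers currently linked to $c$.

\begin{framed}
\begin{enumerate}
\item Link $c,c'\in A_i$ whenever $U(c)\cap U(c')\ne\emptyset$. In particular, $c\in N(c)$. Make all centers \emph{active}.
\item Perform $J$ iterations of the following three steps.
\begin{enumerate}
\item Declare every active center $c$ with $|N(c)|>\Delta$ to be \emph{dense}. It is no longer active.
\item For each active center $z$, let $N^*(z)$ be the set of active centers in $N(z)$. Let $F_z$ be the set of edges of $G$ with both endpoints in $\bigcup_{c\in N^*(z)}U(c)$. For each pair of distinct $c,c'\in N^*(z)$, perform $(F_z,C(c),C(c'))$ if it is a measurement. If the answer is $a$, add the edge $\{c,c'\}$ to $H$ with weight $a+2\rho_i$.
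\item Link every pair $c,c'$ that received an answer of at most $r_i+2\nu$ in Step 2(b).
\end{enumerate}
\item Choose greedily a maximal set $A_{i+1}$ of dense centers whose sets $N(c)$ are pairwise disjoint.
\end{enumerate}
\end{framed}

The next two claims hold for every sequence of answers.

\begin{claim}\label{cl:empty}
$A_k=\emptyset$. In particular, no vertex is $k$-clustered.
\end{claim}

\begin{proof}
The sets $N(c)$ for $c\in A_{i+1}$ are disjoint subsets of $A_i$, each of size at least $\Delta+1$. Hence $|A_k|\le n/(\Delta+1)^k<1$.
\end{proof}

\begin{claim}\label{cl:dense}
If $x$ is $i$-clustered and $c_i(x)$ is declared dense in phase $i$, then $x$ is $(i+1)$-clustered.
\end{claim}

\begin{proof}
Any two linked centers $c,c'$ satisfy $d_{i+1}(c,c')\le6r_i$. Indeed, either their territories intersect, or they are joined in $H$ by an edge of weight at most $r_i+2\nu+2\rho_i\le6r_i$. By maximality, $N(c_i(x))$ intersects $N(c^*)$ for some $c^*\in A_{i+1}$. Therefore $d_{i+1}(x,c^*)\le\rho_i+12r_i\le\rho_{i+1}$.
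\end{proof}

\subsection{Privacy analysis}

\begin{lemma}\label{lem:load}
For every sequence of answers, every edge has load at most $\Lambda$.
\end{lemma}

\begin{proof}
Fix an edge $e$, an endpoint $v$ of $e$, and one execution of Step 2(b). At this time every active center $c$ has $|N(c)|\le\Delta$.

All centers whose territories contain $v$ were linked to each other in Step 1. So at most $\Delta$ active centers $c$ have $v\in U(c)$. If $e\in F_z$, then $N^*(z)$ contains one of these centers $c$, and then $z\in N(c)$ by symmetry. Thus $e\in F_z$ for at most $\Delta^2$ active centers $z$. Each of them performs at most $\Delta^2$ measurements.

Step 2(b) therefore adds at most $\Delta^4$ to the load of $e$, and it is executed $kJ$ times. The initial measurement of $e$ adds $1$.
\end{proof}

By Lemmas~\ref{lem:laplace} and \ref{lem:load}, the algorithm is $\eps$-DP, and is accurate with probability at least $1-n^{-2}$.

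\subsection{Stretch analysis}

Throughout this subsection we assume that the execution is accurate. The initial measurements then give
\begin{equation}\label{eq:edge}
d_i(u,v)\le w(\{u,v\})+2\nu\qquad\text{for all }\{u,v\}\in E\text{ and }0\le i\le k .
\end{equation}

\begin{claim}\label{cl:sound}
For all $0\le i\le k$ and $u,v\in V$, we have $d(u,v)\le d_i(u,v)$.
\end{claim}

\begin{proof}
We show by induction on the phases that each edge of $H$ weighs at least the true distance between its endpoints. This holds for the initial edges. Consider an edge $\{c,c'\}$ of weight $a+2\rho_i$ added in phase $i$. By accuracy, there are $x\in C(c)$ and $y\in C(c')$ with $d(x,y)\le a$. By induction, $d(c,x)\le d_i(c,x)\le\rho_i$, and likewise $d(y,c')\le\rho_i$. Hence $d(c,c')\le a+2\rho_i$.
\end{proof}

For the upper bound, we prove the following statement by induction on $i$.

\begin{quote}
$(\mathsf S_i)$\quad If $Q$ is a path in $G$ from $u$ to $v$ with no $i$-clustered vertex, then
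\[
d_i(u,v)\le(1+i\gamma/k)\,w(Q)+\rho_i .
\]
\end{quote}

The inductive step needs two claims. The first says that a light path is covered by the territories of the centers it meets.

\begin{claim}\label{cl:cover}
Let $i<k$ and assume $(\mathsf S_i)$. Let $Q$ be a path from an $i$-clustered vertex $x$ to a vertex $v$, such that $w(Q)\le r_i$ and no interior vertex of $Q$ is $i$-clustered. Then $v\in U(c_i(x))$.
\end{claim}

\begin{proof}
Apply \eqref{eq:edge} to the first and last edges of $Q$, and $(\mathsf S_i)$ to the path formed by its interior vertices, whenever these exist. Since $1+i\gamma/k\le2$, we get $d_i(x,v)\le2r_i+\rho_i+4\nu$. Hence $d_i(c_i(x),v)\le2r_i+2\rho_i+4\nu\le3r_i$.
\end{proof}

The second claim says that phase $i$ shortcuts a light path at an additive cost that does not depend on its number of edges.

\begin{claim}\label{cl:jump}
Let $i<k$ and assume $(\mathsf S_i)$. Let $Q$ be a path between $i$-clustered vertices $x$ and $y$, such that $w(Q)\le r_i$ and no vertex of $Q$ is $(i+1)$-clustered. Then
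\[
d_{i+1}(x,y)\le w(Q)+4\rho_i+2\nu .
\]
\end{claim}

\begin{proof}
Let $x=x_0,x_1,\dots,x_h=y$ be the $i$-clustered vertices of $Q$, in order, and let $z_t=c_i(x_t)$. By Claim~\ref{cl:dense}, all the $z_t$ stay active throughout phase $i$. By Claim~\ref{cl:cover}, all vertices of $Q[x_t,x_{t+1}]$ lie in $U(z_t)$. We show by induction on $j$ that
\begin{center}
after $j$ iterations, $z_s$ and $z_t$ are linked whenever $|t-s|\le2^j$.
\end{center}
For $j=0$, note that $x_{t+1}\in U(z_t)\cap U(z_{t+1})$, so these two centers are linked in Step 1.

Assume the statement for some $j<J$, and let $s<t\le s+2^{j+1}$. If $z_s=z_t$ there is nothing to prove, so suppose $z_s\ne z_t$. Put $p=\lfloor(s+t)/2\rfloor$. Every index between $s$ and $t$ differs from $p$ by at most $2^j$. In iteration $j+1$, the set $N^*(z_p)$ therefore contains $z_s,\dots,z_t$, and so $F_{z_p}$ contains all edges of $Q[x_s,x_t]$. This subpath joins $C(z_s)$ to $C(z_t)$. Thus $(F_{z_p},C(z_s),C(z_t))$ is a measurement, it is performed in this iteration, and its answer $a$ satisfies
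\begin{equation}\label{eq:answer}
a\le w(Q[x_s,x_t])+2\nu\le r_i+2\nu .
\end{equation}
Hence $z_s$ and $z_t$ are linked in Step 2(c), which completes the induction.

If $z_0=z_h$, then $d_{i+1}(x,y)\le2\rho_i$. Otherwise, since $h<n\le2^J$, the argument above applies to $s=0$ and $t=h$ in the last iteration. By \eqref{eq:answer}, $H$ receives an edge $\{z_0,z_h\}$ of weight at most $w(Q)+2\nu+2\rho_i$. Adding $d_i(x,z_0)\le\rho_i$ and $d_i(z_h,y)\le\rho_i$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:stretch}
$(\mathsf S_i)$ holds for every $0\le i\le k$.
\end{lemma}

\begin{proof}
Every vertex is $0$-clustered, so $(\mathsf S_0)$ holds vacuously. Assume $(\mathsf S_i)$ for some $i<k$, and write $\lambda=1+i\gamma/k$. Let $Q$ be a path from $u$ to $v$ with no $(i+1)$-clustered vertex. Recall that $d_{i+1}\le d_i$.

\emph{Case 1: $w(Q)\le r_i$.} We show that
\begin{equation}\label{eq:piece}
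d_{i+1}(u,v)\le\lambda\,w(Q)+12\rho_i .
\end{equation}
If $Q$ has no $i$-clustered vertex, this follows from $(\mathsf S_i)$. Otherwise, let $x$ and $y$ be its first and last $i$-clustered vertices. Split $Q$ into five parts, some of which may be absent.
\begin{itemize}
\item The vertices strictly before $x$ and the vertices strictly after $y$ form two paths with no $i$-clustered vertex. By $(\mathsf S_i)$, each incurs a factor $\lambda$ and an additive $\rho_i$.
\item The edge entering $x$ and the edge leaving $y$ each incur an additive $2\nu$, by \eqref{eq:edge}.
\item The path $Q[x,y]$ incurs an additive $4\rho_i+2\nu$, by Claim~\ref{cl:jump}.
\end{itemize}
The additive terms sum to at most $6\rho_i+6\nu\le12\rho_i$.

\emph{Case 2: $w(Q)>r_i$.} Let the first piece be the longest prefix of $Q$ of weight at most $r_i$; it may be a single vertex. Call the next edge its connector, and continue in the same way from the other endpoint of the connector. A piece together with its connector has weight more than $r_i$, so there are at most $1+w(Q)/r_i$ pieces. Apply \eqref{eq:piece} to each piece and \eqref{eq:edge} to each connector. This gives
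\[
d_{i+1}(u,v)\le\lambda\,w(Q)+14\rho_i\Bigl(1+\frac{w(Q)}{r_i}\Bigr)=\Bigl(\lambda+\frac\gamma k\Bigr)w(Q)+14\rho_i .
\]
Since $14\rho_i\le\rho_{i+1}$, both cases give $(\mathsf S_{i+1})$.
\end{proof}

\paragraph{Conclusion.}
We collect the results of this section.

\begin{theorem}\label{thm:emulator}
For $\eps>0$, $\gamma\in(0,1]$ and an integer $1\le k\le\log n$, the algorithm of Section~\ref{sec:alg} is $\eps$-DP and runs in polynomial time. With probability at least $1-n^{-2}$, all $u,v\in V$ satisfy
\[
d(u,v)\le d_H(u,v)\le(1+\gamma)\,d(u,v)+(182k/\gamma)^k\,\nu,
\qquad\text{where}\quad \nu=O\bigl(k\,n^{4/k}\log^2n\,/\,\eps\bigr).
\]
\end{theorem}

\begin{proof}
Privacy and accuracy follow from Lemmas~\ref{lem:laplace} and \ref{lem:load}. The lower bound on $d_H$ is Claim~\ref{cl:sound}. By Claim~\ref{cl:empty}, the statement $(\mathsf S_k)$ applies to a shortest path between any two vertices, and $\rho_k=(13q)^k\nu=(182k/\gamma)^k\nu$. The bound on $\nu$ holds because $\Delta\le2n^{1/k}$ and $\ln(n^4\Lambda)=O(\log n)$. The algorithm performs polynomially many measurements, each of which is one shortest path computation. The remaining steps are shortest path computations in $H$ and operations on sets of vertices.
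\end{proof}

\section{Applications}

\subsection{Sub-polynomial additive error}

For constant $k$ and $\gamma$, Theorem~\ref{thm:emulator} gives additive error $\widetilde O(n^{4/k}/\eps)$. Letting $k$ grow gives our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\log\frac{\log n}{\gamma}$. Since $n\ge4$ and $1/n\le\gamma\le1$, we have $1\le L=O(\log n)$, and so $L=O(\sqrt{L\log n})$. Apply Theorem~\ref{thm:emulator} with $k=\lceil\sqrt{(\log n)/L}\,\rceil$, which is at most $\log n$. Then
\[
n^{4/k}\le2^{4\sqrt{L\log n}},\qquad (182k/\gamma)^k\le2^{k(L+8)},\qquad k\log^2n\le2^{3L}.
\]
Each of the three factors is $2^{O(\sqrt{L\log n})}$.
\end{proof}

\subsection{Error that is sublinear in the distance}

One release can serve all values of $\gamma$ at once. The resulting guarantee has the form of the sublinear error bounds of Thorup and Zwick \cite{TZ}.

\begin{theorem}\label{thm:sublinear}
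For $\eps>0$ and an integer $1\le k\le\log n$, there is a polynomial-time $\eps$-DP algorithm that outputs a weighted graph $H$ with the following property, for some $\tau=O(k\,n^{4/k}\log^3n/\eps)$. With probability at least $1-1/n$, every pair $u,v$ with $d(u,v)=D$ satisfies
\[
D\le d_H(u,v)\le D+O(k)\cdot\tau^{\frac1{k+1}}D^{\frac k{k+1}}+(182k)^k\,\tau .
\]
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:emulator} for each $\gamma\in\{1,\frac12,\dots,2^{-J}\}$, with privacy parameter $\eps/(J+1)$, and let $H$ be the union of the outputs. By basic composition this is $\eps$-DP. Let $\tau$ be the common value of $\nu$ in these runs. All runs are accurate with probability at least $1-1/n$. In that case $H$ never underestimates a distance, and its error is at most $\gamma D+(182k/\gamma)^k\tau$ for each of the chosen $\gamma$.

For $D=0$, take $\gamma=1$. For $D>0$, put $\gamma^*=182k(\tau/D)^{1/(k+1)}$ and $B=\tau^{1/(k+1)}D^{k/(k+1)}$, so that $\gamma^*D=182kB$. If $\gamma^*\ge1$, taking $\gamma=1$ gives error at most $\gamma^*D+(182k)^k\tau$. If $1/n\le\gamma^*<1$, taking $\gamma\in[\gamma^*,2\gamma^*]$ gives error at most $2\gamma^*D+B$. If $\gamma^*<1/n$, then $B\ge\tau n^k\ge\tau n$, and \eqref{eq:edge} alone bounds the error by $2\tau n\le2B$.
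\end{proof}

\section{A Lower Bound for Small $\gamma$}

As in \cite{Chen,Bodwin}, we encode sums of private bits along lines as distances, and then reconstruct the bits \cite{DN,MN}. Convex edge weights force the lines to be shortest paths, as in \cite{CE}, and the spectral estimate is a trace argument in the style of \cite{CL}.

\paragraph{The instance.}
For an integer $\ell\ge2$, let $S=8\ell$ and $p=S\ell$. The \emph{points} are the pairs $(t,y)$ with $0\le t<\ell$ and $y\in\mathbb Z_p$, and there are $N=p\ell=8\ell^3$ of them. For $y\in\mathbb Z_p$ and $0\le s<S$, the \emph{line} $(y,s)$ consists of the points $(t,y+ts)$ for $0\le t<\ell$. There are $pS$ lines.

Given $x\in\{-1,1\}^N$, we define a weighted graph. Each point $v$ has two vertices $v^{\rm in}$ and $v^{\rm out}$, joined by an \emph{inner} edge of weight $(1+x_v)/2$. For $t<\ell-1$ and $0\le s<S$, a \emph{cross} edge of slope $s$ joins $(t,y)^{\rm out}$ to $(t+1,y+s)^{\rm in}$, and has weight $2\ell(\ell S^2+s^2)$. The topology does not depend on $x$, and flipping one bit of $x$ gives a neighbouring weight function.

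\begin{claim}\label{cl:lines}
For every line $(y,s)$, the path that follows it is a shortest path from $(0,y)^{\rm in}$ to $(\ell-1,y+(\ell-1)s)^{\rm out}$. Its weight is less than $128\ell^5$.
\end{claim}

\begin{proof}
The weight of this path is at most $2\ell(\ell-1)(\ell+1)S^2+\ell<2\ell^3S^2=128\ell^5$. A path with at least $\ell$ cross edges weighs at least $2\ell^3S^2$, so a shortest path has exactly $\ell-1$ cross edges, all going forward. Their slopes $s_1,\dots,s_{\ell-1}$ sum to $(\ell-1)s$ modulo $p$. Both quantities lie in $[0,p)$, so they are equal. Unless all the slopes are $s$, convexity gives $\sum_t s_t^2\ge(\ell-1)s^2+1$. This costs an additional $2\ell$, which exceeds the total weight of the inner edges on the line.
\end{proof}

Let $A$ be the $pS\times N$ incidence matrix of lines and points.

\begin{claim}\label{cl:spectrum}
At least $N/2$ eigenvalues of $A^{\sf T}A$ are at least $S/2$.
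\end{claim}

\begin{proof}
Each point lies on $S$ lines. Two distinct points lie on at most one common line, since $0<|s-s'|\cdot|t-t'|<p$ for distinct slopes $s,s'$ and distinct layers $t,t'$. Thus $A^{\sf T}A=SI+K$, where $K$ is a symmetric $0/1$ matrix with $S(\ell-1)$ ones in each row. The squares of the eigenvalues of $K$ sum to $NS(\ell-1)$. So at most $4N(\ell-1)/S<N/2$ of these eigenvalues are below $-S/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lfloor\min\{(2304\gamma)^{-2/9},(n/16)^{1/3}\}\rfloor$, which is at least $2$ if $c$ is small enough. Pad the instance to $n$ vertices with pendant vertices, and draw $x$ uniformly. Put $\eta=\beta+128\gamma\ell^5$. By Claim~\ref{cl:lines}, the output of the algorithm determines a vector $a$ such that $\|a-Ax\|_\infty\le2\eta$ with probability at least $19/20$.

Let $u_1,u_2,\dots$ be orthonormal eigenvectors for those eigenvalues $\lambda_j$ of $A^{\sf T}A$ that are at least $S/2$. Let $\Pi$ be the orthogonal projection onto their span, and define
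\[
g=\sum_j\frac{\langle Au_j,a\rangle}{\lambda_j}\,u_j .
\]
The vectors $Au_j/\sqrt{\lambda_j}$ are orthonormal, and $\langle Au_j,Ax\rangle=\lambda_j\langle u_j,x\rangle$. Hence, when the algorithm succeeds,
\[
\|g-\Pi x\|_2^2\le\frac2S\,\|a-Ax\|_2^2\le8p\eta^2 .
\]
We have $\|g-x\|_2^2=\|g-\Pi x\|_2^2+\|x-\Pi x\|_2^2$, and $\mathbf E\|x-\Pi x\|_2^2\le N/2$ by Claim~\ref{cl:spectrum}. Let $\hat g$ be $g$ with each coordinate clipped to $[-1,1]$. Clipping does not increase the distance to $x$, and $\|\hat g-x\|_2^2\le4N$ always holds. Therefore
\[
\mathbf E\|\hat g-x\|_2^2\le8p\eta^2+\frac N2+\frac{4N}{20}=8p\eta^2+0.7N .
\]

On the other hand, flipping $x_v$ changes the output distribution by at most $e^{1/20}-1+\frac1{25}<0.1$ in total variation. As $|\hat g_v|\le1$, this gives $\mathbf E[x_v\hat g_v]\le0.1$, and so $\mathbf E(\hat g_v-x_v)^2\ge0.8$. Summing over $v$ and comparing the two bounds yields $\eta^2\ge N/(80p)=\ell/80$, so $\eta\ge\sqrt\ell/9$. The choice of $\ell$ ensures that $128\gamma\ell^5\le\sqrt\ell/18$. Thus $\beta\ge\sqrt\ell/18=\Omega(\min\{\gamma^{-1/9},n^{1/6}\})$.
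\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $\gamma=n^{-o(1)}$, then $\log\frac{\log n}{\gamma}=o(\log n)$, and Theorem~\ref{thm:main} gives $\beta=n^{o(1)}$. Otherwise there is a constant $a>0$ such that $\gamma\le n^{-a}$ for infinitely many $n$. For all large such $n$, Theorem~\ref{thm:lower} gives $\beta\ge c\,n^{\min\{a/9,\,1/6\}}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The polynomial cost of releasing distances privately disappears once a multiplicative error of $1+n^{-o(1)}$ is allowed. Several questions remain.

First, is a poly-logarithmic additive error possible for constant $\gamma$? Our bound balances the load $n^{O(1/k)}$ against the radius $O(k/\gamma)^k$. The emulator of \cite{DP} needs only $\log\log n$ phases because its density thresholds grow doubly exponentially. Here, such thresholds would make the load polynomial.

Second, the algorithm relies on the symmetry of distances when it merges dense centers. We do not know whether a similar result holds for directed graphs.

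Finally, the exponent $1/9$ in Theorem~\ref{thm:lower} is not optimized, and the exact tradeoff for $\gamma=n^{-\Theta(1)}$ is open.

\end{document}
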